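\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Beams and the Magnetic Scattering Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Reading Off the Symbol}

In this note we give a short proof of the theorem of Joshi and S\'a Barreto
\cite{JS} which relates the leading difference of two scattering matrices to
the leading difference of the magnetic potentials. We find the symbol by
applying the scattering matrix to oscillating exponentials. These are the data
of beams passing far from the origin, and one Fourier integral describes such a
beam from end to end. From scattering theory we take only the statement which
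defines the scattering matrix.

Let $n\ge 2$, $d=n-1$, and consider on $\R^n$
\begin{equation}
P=\sum_{j=1}^n (i\p_j+A_j)^2+V=\Delta+2i\sum_{j=1}^n A_j\p_j+q,
\qquad q=i\operatorname{div}A+|A|^2+V.
\end{equation}
Here $\Delta=-\sum\p_j^2$, and the $A_j$ and $V$ are real classical symbols of
order $-2$. We write $w^{(j)}$ for the term of degree $-j$ in a classical symbol
$w$. For real $\lambda\ne0$, a smooth function $u$ \emph{has data} $(f,g)$ if
$f,g\in C^\infty(\Sph^d)$ and
\begin{equation}\label{data}
u(r\theta)=r^{-d/2}\big(e^{i\lambda r}f(\theta)+e^{-i\lambda r}g(\theta)\big)
+O(r^{-d/2-1}),\qquad r\to\infty .
\end{equation}
As in \cite{JS}, the scattering matrix $S(\lambda):f\mapsto g$ is defined by the
following standard fact (see \cite{Mel}).
\begin{itemize}
\item[(W)] For each real $\lambda\neq0$ and each $f\in C^\infty(\Sph^d)$,
exactly one solution of $(P-\lambda^2)u=0$ has data $(f,g)$ for some $g$.
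\end{itemize}
Changing the sign of $\lambda$ shows that $g$ may be prescribed instead of $f$.
Let $a$ be the antipodal map of $\Sph^d$. We prove the following along with the
theorem.

\begin{prop}\label{pdo}
The operator $a^*S(\lambda)$ is a classical pseudo-differential operator of
order zero.
\end{prop}

Results of this type have been reached by several routes. Melrose and Zworski
\cite{MZ} construct the kernel of the map $f\mapsto u$. This needs a second
ansatz in the forward direction, and it is the route followed in \cite{JS}. A
recent description of that kernel in physical space \cite{LOSZ} also has two
regimes. Vasy \cite{Vasy}, Yafaev \cite{Yaf} and Nakamura \cite{Nak} instead
pair an incoming with an outgoing parametrix, and control the remainder by
microlocal estimates for the resolvent. Ito and Nakamura \cite{IN} use an Egorov
theorem for the wave operators. These works cover settings that we do not treat.
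The argument below has one ansatz and one recursion. It uses no propagation
estimates, wave operators or representation formula for $S(\lambda)$, and its
only error estimate for the beam is a weighted $L^2$ bound.

By the order and principal symbol of $S(\lambda)-S'(\lambda)$ we mean those of
$a^*(S(\lambda)-S'(\lambda))$, and we identify $T^*_\omega\Sph^d$ with
$\omega^\perp$. The main result of \cite{JS}, with its constant made explicit,
is the following.

\begin{thm}\label{main}
Let $S(\lambda)$ and $S'(\lambda)$ be the scattering matrices of $(A,V)$ and
$(A',V)$, both as above. Suppose that $B=\sum(A_j-A_j')\,dx_j$ has coefficients
of order $-k$, where $k\ge2$. Then $S(\lambda)-S'(\lambda)$ has order $1-k$. If
$B^{(k)}$ is aradial, then its principal symbol and the function
\[
I(\gamma)=\int_0^\pi\la B^{(k)}(\gamma(s)),\dot\gamma(s)\ra(\sin s)^{k-1}\,ds
\]
on the unit speed geodesics of $\Sph^d$ determine each other. For $\lambda>0$
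the principal symbol at $(\omega,\zeta)$ is
\begin{equation}\label{symbol}
i^n\big(\lambda/|\zeta|\big)^{k-1}I(\gamma),\qquad
\gamma(s)=\omega\cos s-\frac{\zeta}{|\zeta|}\sin s .
\end{equation}
\end{thm}

Here \emph{aradial} means that $\la B^{(k)}(x),x\ra=0$. Without this hypothesis
the symbol is the line integral \eqref{xray} below, as Weder and Yafaev
\cite{WY} deduced from \cite{Yaf}.

The closest earlier argument is that of Ingremeau \cite{Ing}, who computes a
semiclassical scattering matrix on Gaussian states, for a compactly supported
potential, from approximate eigenfunctions. Testing the scattering operator on
states that stay far from the origin is an idea used by Nicoleau \cite{Nic},
after Enss and Weder \cite{EW}. Our ansatz is the familiar one-way ansatz of wave
propagation. We also use Kuranishi's change of variables, the boundary pairing
of \cite{Mel}, and interpolation in the manner of
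\cite[Proposition 18.1.4]{Hor}; each is carried out below.

We may take $\lambda=1$. Indeed, complex conjugation replaces $(\lambda,A)$ by
$(-\lambda,-A)$, and a symbol $\sigma(\omega,\zeta)$ by
$\overline{\sigma(\omega,-\zeta)}$. For $\lambda>0$, $S(\lambda)$ is the
scattering matrix at energy one of
$(\lambda^{-1}A(x/\lambda),\lambda^{-2}V(x/\lambda))$, and this rescaling
multiplies $B^{(k)}$ by $\lambda^{k-1}$. From now on $S=S(1)$.

Write $x=(x',t)\in\R^d\times\R$, and parametrize the upper hemisphere by
$\omega=(\xi,\sqrt{1-|\xi|^2})$. Let $K=\{|\xi|\le1/2\}$, and let $C_K^\infty$
be the space of smooth functions supported in $K$, regarded also as functions on
$\Sph^d$. Fix a real $\mu\in C_c^\infty(\R^d)$ equal to $\sqrt{1-|\xi|^2}$ near
$K$. For $y\in\R^d$ put $p=(y,t)$ and
\begin{equation}
E_pb(x')=\int e^{i(x'-y)\cdot\xi+it\mu(\xi)}\,b(\xi)\,d\xi,
\qquad b\in\mathcal S(\R^d).
\end{equation}
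For $b\in C_K^\infty$ this function of $(x',t)$ is annihilated by $\Delta-1$: it
is a free beam focused at $(y,0)$. We shall correct it by letting $b$ depend on
$p$. First we need the effect of multiplying it by a potential.

\begin{prop}\label{mult}
Let $w$ be a classical symbol on $\R^n$ of integer order $-m\le0$. There are
differential operators $M_l(w)$ in $\xi$, linear in $w$, with coefficients smooth
in $(\xi,p)$ for $p\ne0$ and homogeneous of degree $-l$ in $p$, such that for
every $N\geq1$
\[
w(\cdot,t)\,E_pb=E_p\Big(\sum_{l<N}M_l(w)b+O(|p|^{-N})\Big),\qquad |p|\ge1 .
\]
The remainder is estimated in $\mathcal S(\R^d)$, uniformly for $b$ in bounded
subsets of $C_K^\infty$. Moreover $M_l(w)=0$ for $l<m$, and
$M_m(w)b=w^{(m)}(y+t\xi/\mu,t)\,b$.
\end{prop}

\begin{proof}
Put $\nu(\xi,\eta)=-\int_0^1\nabla\mu(\xi+s(\eta-\xi))\,ds$. This is bounded with
all its derivatives, $\mu(\eta)-\mu(\xi)=-\nu\cdot(\eta-\xi)$, and
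$\nu(\xi,\xi)=\xi/\mu$ on $K$. Fourier inversion and the substitution
$x'=y+t\nu+z$ give $wE_pb=E_pc$, where
\[
c(\xi)=(2\pi)^{-d}\iint e^{iz\cdot(\eta-\xi)}\,
w(y+t\nu+z,t)\,b(\eta)\,d\eta\,dz .
\]
(The substitution is justified by Fubini's theorem when $w$ has compact support.
In general, cut $w$ off at radius $R$ and let $R\to\infty$. The $\eta$-integrals
decay rapidly in $x'$, respectively $z$, uniformly in $R$.)

Expand $w$ in $z$ by Taylor's formula to order $N$, and integrate by parts to
turn $z^\alpha$ into $(i\p_\eta)^\alpha$. By Fourier inversion the Taylor
polynomial contributes
\begin{equation}\label{taylor}
\sum_{|\alpha|<N}\frac1{\alpha!}(i\p_\eta)^\alpha
\big[(\p_{x'}^\alpha w)(y+t\nu,t)\,b(\eta)\big]\Big|_{\eta=\xi}.
\end{equation}
Since $\nu$ is bounded, $|(y+t\nu,t)|$ is comparable to $|p|$. Derivatives in
$\xi$ and $\eta$ reach $w$ only through the vector fields $t\p_{x_j}$, which
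preserve the order of symbols on $\R^n$. We may therefore insert
$w\sim\sum w^{(j)}$ in \eqref{taylor}. The terms with $j+|\alpha|=l$ define
$M_l(w)b$, and what is left after those with $l<N$ is $O(|p|^{-N})$ in
$C_K^\infty$.

The Taylor remainder contributes a finite linear combination of averages, over
$0\le s\le1$, of the integrals
\[
\iint e^{iz\cdot(\eta-\xi)}G\,d\eta\,dz,\qquad
G=\p_\eta^\alpha\big[(\p_{x'}^\alpha w)(y+t\nu+sz,t)\,b(\eta)\big],
\quad|\alpha|=N .
\]
Now $\la p\ra\le C\la z\ra\la(y+t\nu+sz,t)\ra$, where
$\la z\ra=(1+|z|^2)^{1/2}$. By the same remark on $t\p_{x_j}$, the function $G$
and all its derivatives in $(z,\xi,\eta)$ are $O(|p|^{-N}\la z\ra^N)$. Integration
by parts in $\eta$, and then in $z$, gains any powers of $\la z\ra^{-1}$ and
$\la\xi-\eta\ra^{-1}$. As $\eta\in K$, these integrals are $O(|p|^{-N})$ in
$\mathcal S(\R^d)$.
\end{proof}

Now let $b=b(\xi,y,t)$ be supported in $\xi\in K$. Differentiating under the
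integral and using $|\xi|^2+\mu^2=1$, we get
\[
(P-1)E_pb=E_p(-2i\mu\p_tb-\p_t^2b)
-2\sum_{j=1}^nA_jE_p(\omega_jb)+2iA_nE_p(\p_tb)+qE_pb .
\]
We collect the terms which lower the homogeneity in $p$ by $l\ge2$ into
\begin{equation}\label{L}
L_lb=-\delta_{l2}\,\p_t^2b-2\sum_{j=1}^nM_l(A_j)(\omega_jb)
+2iM_{l-1}(A_n)\p_tb+M_l(q)b .
\end{equation}
If $b$ and $|p|\p_tb$ are bounded in $C_K^\infty$ for $|y|\ge1$, then
Proposition \ref{mult} gives, for $|y|\geq 1$ and $N\ge1$,
\begin{equation}\label{action}
(P-1)E_pb=E_p\Big(-2i\mu\p_tb+\sum_{l=2}^{N+1}L_lb+O(|p|^{-N-2})\Big).
\end{equation}

The transport equations are thus integrations in $t$. Fix $\chi\in C_K^\infty$
and define, for $y\ne0$ and $j\geq1$,
\begin{equation}\label{transport}
b_0=\frac{\chi}{\mu},\qquad
F_j=\sum_{l=2}^{j+1}L_lb_{j+1-l},\qquad
b_j=\frac{i}{2\mu}\int_t^\infty F_j(\xi,y,\tau)\,d\tau ,
\end{equation}
so that $2i\mu\p_tb_j=F_j$. We claim that $b_j$ is smooth, supported in
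$\xi\in K$ and homogeneous of degree $-j$ in $p$, and that on $|y|=1$
\[
b_j=O(1),\qquad \p_tb_j=O(\la t\ra^{-2}),\qquad L_lb_j=O(\la t\ra^{-2}),
\]
each together with all derivatives in $(\xi,y,t)$. The first two bounds imply
the third. Indeed, apart from the term $\p_t^2$, the coefficients of $L_l$ are
smooth for $p\neq0$ and homogeneous of degree at most $-2$. The claim is then
clear for $b_0$. If it holds for $b_0,\dots,b_{j-1}$, then $F_j$ is homogeneous
of degree $-j-1$, and is $O(\la t\ra^{-2})$ with all derivatives on $|y|=1$.
Integration gives the claim for $b_j$.

By homogeneity, we have in $C_K^\infty$, for all $y\ne0$ and all $t$,
\begin{equation}\label{bounds}
b_j=O(|y|^{-j}),\qquad \p_tb_j=O(|y|^{1-j}|p|^{-2}),\qquad
L_lb_j=O(|y|^{2-j-l}|p|^{-2}).
\end{equation}
This is why one ansatz suffices. For a perturbed plane wave the transverse
Laplacian of the amplitude does not decay along the rays, so the higher terms
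grow. Here the phase absorbs the transverse Laplacian exactly, and every $b_j$
has a limit at $t=-\infty$. We set $\sigma_j(\xi,y)=\mu\, b_j(\xi,y,-\infty)$,
that is,
\begin{equation}\label{sigma}
\sigma_0=\chi,\qquad \sigma_j=\frac i2\int_{-\infty}^\infty F_j\,dt\quad(j\ge1).
\end{equation}
The function $\sigma_j$ is smooth for $y\ne0$ and homogeneous of degree $-j$ in
$y$. We shall see that $\sum\sigma_j(\xi,y)$ is the full symbol of
$f\mapsto i^{-d}a^*S(\chi f)$ at the covector $-y\cdot d\xi$.

We first compare these terms for $A$ and $A'$. The difference
$q-q'=i\operatorname{div}B+B\cdot(A+A')$ has order $-k-1$. So by \eqref{L} we
have $L_l=L_l'$ for $l<k$, while $L_k-L_k'$ is multiplication by
$-2\la B^{(k)}(y+t\xi/\mu,t),\omega\ra$. Then \eqref{transport} gives $b_j=b_j'$
for $j<k-1$, and $F_{k-1}-F_{k-1}'=(L_k-L_k')b_0$.

The vector $\zeta\in\omega^\perp$ representing $-y\cdot d\xi$ is the orthogonal
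projection of $-(y,0)$. Thus $(y+t\xi/\mu,t)=(y,0)+(t/\mu)\omega$ runs over the
line $\R\omega-\zeta$ with speed $1/\mu$. We conclude that
\begin{equation}\label{xray}
\sigma_j=\sigma_j'\quad(j<k-1),\qquad
\sigma_{k-1}-\sigma_{k-1}'
=-i\chi\int_{-\infty}^\infty\la B^{(k)}(\tau\omega-\zeta),\omega\ra\,d\tau .
\end{equation}
Take $\gamma$ as in \eqref{symbol} and substitute $\tau=|\zeta|\cot s$, with
$0<s<\pi$. Then
\[
\tau\omega-\zeta=\frac{|\zeta|}{\sin s}\,\gamma(s),\qquad
|d\tau|=\frac{|\zeta|\,ds}{\sin^2s},\qquad
\omega=\gamma(s)\cos s-\dot\gamma(s)\sin s .
\]
If $B^{(k)}$ is aradial, the term $\gamma(s)\cos s$ drops out of the pairing, and
\begin{equation}\label{geodesic}
\sigma_{k-1}-\sigma_{k-1}'=i\chi\,|\zeta|^{1-k}I(\gamma).
\end{equation}

It remains to identify $\sum\sigma_j$ with the symbol. For $|y|\ge1$ let
$b=b_0+\dots+b_N$ and $u_y(x',t)=E_pb(x')$. By \eqref{bounds} we may use
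\eqref{action}. The terms $L_lb_j$ with $j+l\le N+1$ cancel $-2i\mu\p_tb$, and
\eqref{bounds} controls the others. Hence $(P-1)u_y=E_pc$, with
$c=O(|y|^{-N}|p|^{-2})$ in $\mathcal S(\R^d)$. Since
$x'E_pc=E_p\big((y-t\nabla\mu+i\p_\xi)c\big)$, Plancherel's theorem in $x'$ gives
\begin{equation}\label{error}
\|\la x\ra(P-1)u_y\|_{L^2(\R^n)}^2
\le C\int_{-\infty}^\infty|p|^2\|c\|_{H^1}^2\,dt\le C_N|y|^{-2N}.
\end{equation}

Next we find the data of $u_y$, for fixed $y$. Put $e_y(\xi)=e^{-iy\cdot\xi}$.
Surface measure on the sphere is $d\omega=d\xi/\mu$, so
$u_y(x)=\int_{\Sph^d}e^{ix\cdot\omega}h_t(\omega)\,d\omega$ with $h_t=e_y\mu b$.
The stationary phase formula \cite[Section 7.7]{Hor} states that
\[
\int_{\Sph^d}e^{ir\theta\cdot\omega}h(\omega)\,d\omega
=\kappa\, r^{-d/2}\big(e^{ir}h(\theta)+i^de^{-ir}h(-\theta)\big)+O(r^{-d/2-1}),
\]
with $\kappa=(2\pi)^{d/2}e^{-i\pi d/4}$, uniformly for $\theta\in\Sph^d$ and for
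$h$ in bounded subsets of $C^\infty(\Sph^d)$. We may therefore take $h=h_t$ with
$t=r\theta_n$. Now $h_t(\pm\theta)=0$ unless $\pm t\ge r/2$, and in that case
$h_t=h_{\pm\infty}+O(1/r)$ by \eqref{bounds}. So
\begin{equation}\label{beamdata}
\kappa^{-1}u_y\quad\text{has data}\quad
\Big(\chi e_y,\ i^da^*\Big(e_y\sum_{j\le N}\sigma_j\Big)\Big).
\end{equation}

To pass from approximate to exact solutions we use a consequence of (W) and
Green's formula.

\begin{prop}\label{stable}
The map $S$ is continuous on $C^\infty(\Sph^d)$. There are constants $C$ and
$m_0\ge0$ such that every smooth function $u$ with data $(f,g)$ satisfies
\[
\|g-Sf\|_{H^{-m_0}(\Sph^d)}\le C\|\la x\ra(P-1)u\|_{L^2(\R^n)} .
\]
\end{prop}

\begin{proof}
Consider the space of exact solutions which have data. As seminorms take the
$C^\infty$ seminorms of the data, the supremum of the solution on $r\le1$, and
the supremum on $r\ge1$ of $r^{d/2+1}$ times the remainder in \eqref{data}. This
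is a Fr\'echet space, because a uniform limit of solutions is a weak, hence
smooth, solution. By (W), each of the two data is a continuous linear bijection
from this space onto $C^\infty(\Sph^d)$. By the open mapping theorem both have
continuous inverses. So $S$ is continuous, and for some $m_0$ the solution $v$
with data $(S^{-1}h,h)$ satisfies
\begin{equation}\label{vbound}
\|\la x\ra^{-1}v\|_{L^2}\le C\sup\la x\ra^{d/2}|v|\le C'\|h\|_{H^{m_0}} .
\end{equation}
The operator $P-1$ maps the leading terms of $v$ in \eqref{data}, and hence also
the remainder, to $O(r^{-d/2-2})$. By interior elliptic estimates on unit balls,
the gradient of that remainder is $O(r^{-d/2-1})$.

We may assume that $\la x\ra(P-1)u\in L^2$ and, after subtracting an exact
solution, that $f=0$. Let $\phi_R=\phi(r/R)$, where $\phi\in C_c^\infty(\R)$ is
real and equals $1$ near $0$. The function $(P-1)(\phi_Rv)$ is supported where
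$r$ is comparable to $R$, and
\[
(P-1)(\phi_Rv)=-2i(\p_r\phi_R)\,r^{-d/2}\big(e^{ir}S^{-1}h-e^{-ir}h\big)
+O(R^{-d/2-2}).
\]
As $P$ is formally self-adjoint,
\[
\int\phi_R\,\bar v\,(P-1)u\,dx
=2i\int_0^\infty(\p_r\phi_R)
\big(e^{-2ir}(g,S^{-1}h)_{L^2}-(g,h)_{L^2}\big)\,dr+O(1/R).
\]
By the Riemann--Lebesgue lemma the right side tends to $2i(g,h)_{L^2}$ as
$R\to\infty$. With \eqref{vbound} this gives
$|(g,h)_{L^2}|\le C\|\la x\ra(P-1)u\|_{L^2}\|h\|_{H^{m_0}}$ for every smooth $h$,
as required.
\end{proof}

We can now finish both proofs. Put $T=i^{-d}a^*S$. Choose a classical symbol
$\sigma(\xi,y)\sim\sum\sigma_j$ supported in $\xi\in K$, and set
\[
\rho_y=T(\chi e_y)-e_y\,\sigma(\cdot,y)\in C^\infty(\Sph^d),\qquad y\in\R^d .
\]
By \eqref{error}, \eqref{beamdata} and Proposition \ref{stable}, we have
$\|\rho_y\|_{H^{-m_0}}=O(\la y\ra^{-N})$ for every $N$. Since $T$ is continuous
on $C^\infty(\Sph^d)$, each Sobolev norm of $\rho_y$ grows at most polynomially in
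$y$. The inequality
\[
\|\rho_y\|_{H^m}^2\le\|\rho_y\|_{H^{-m_0}}\|\rho_y\|_{H^{2m+m_0}}
\]
then shows that $\rho_y$ decreases rapidly in $C^\infty(\Sph^d)$ as
$|y|\to\infty$.

Let $\psi\in C_c^\infty(\{|\xi|<1\})$ equal $1$ on $K$. For
$f\in C^\infty(\Sph^d)$ we have
$\chi f=(2\pi)^{-d}\int\chi e_y\,\widehat{\psi f}(-y)\,dy$, with convergence in
$C^\infty(\Sph^d)$. Therefore
\[
T(\chi f)=(2\pi)^{-d}\int e^{-iy\cdot\xi}\sigma(\xi,y)\,\widehat{\psi f}(-y)\,dy
+(2\pi)^{-d}\int\rho_y\,\widehat{\psi f}(-y)\,dy .
\]
The second term has the kernel
$(2\pi)^{-d}\psi(\eta)\int\rho_y(\omega)e^{iy\cdot\eta}\,dy$, which is smooth on
all of $\Sph^d\times\Sph^d$. The first is a classical pseudo-differential
operator of order zero, with full symbol $\sigma(\xi,y)$ at the covector
$-y\cdot d\xi$.

The hypotheses are invariant under rotations, so any point of $\Sph^d$ may serve
as the pole. Letting $\chi$ run through a finite partition of unity proves
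Proposition \ref{pdo}. By \eqref{xray}, the operator $a^*(S-S')=i^d(T-T')$ has
order $1-k$. When $B^{(k)}$ is aradial, \eqref{geodesic} shows that its principal
symbol is \eqref{symbol}. Finally, $(\omega,\zeta/|\zeta|)\mapsto\gamma$ is a
bijection from the cosphere bundle onto the set of unit speed geodesics, so this
symbol and $I$ determine each other. This proves Theorem \ref{main}. \qed

\end{document}
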